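\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newcommand{\Wm}{{\bf W}}
\newcommand{\Xm}{{\bf X}}
\newcommand{\Ym}{{\bf Y}}
\newcommand{\Zm}{{\bf Z}}

\begin{document}

\title{Convexity Inequalities for the\\ Binary Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity $C(d)$ of the binary deletion channel is conjectured to be convex in the deletion probability~$d$.
We prove three inequalities by comparing the effect of two deletions with that of one.
The first says that $[1-3d/2-C(d)]/[d(2-d)]$ is non-increasing on $(0,1]$.
Together with one published numerical bound, it shows that at every $0<d\le0.6$ the capacity lies strictly below each chord that starts at the noiseless channel and ends beyond~$d$.
Such an inequality was previously known for the chords ending at $d=1$.
The second gives convexity on the whole range for the rate of uniformly random codes and for the best rate of symmetric Markov inputs with non-negative correlation.
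The third proves a conjecture of Fertonani and Duman on the channel with one deletion.
The convexity of $C$ itself remains open.
\end{abstract}

\section{Introduction}

The binary deletion channel removes each bit of an input word $\Xm$ of length $N$ independently with probability~$d$, and delivers the remaining subsequence~$\Ym$.
Dobrushin~\cite{Do67} showed that its capacity is
\begin{equation}
C(d)=\lim_{N\to\infty}\frac1N\max_{P(\Xm)}I(\Xm;\Ym)\;.
\end{equation}
No formula for this function is known.

Lower bounds have been obtained from uniform inputs~\cite{Ga61,JePe26}, Markov inputs~\cite{DiGr06}, and inputs with independent runs~\cite{MiDr06,RuCo23}.
Fertonani and Duman~\cite{FeDu10} derived upper bounds from finite auxiliary channels, and their computations were extended in~\cite{RuCo23,PiRi26}.
An expansion at $d=0$ is given in~\cite{KaMo13}.
Recently, Papailiopoulos~\cite{Pa26} located $C(d)$ to within $0.0095$~bits for all~$d$ by a computer-assisted proof.

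Much less is known about exact relations between different values of~$d$, which a numerical enclosure cannot decide when the values are close.
Dalai~\cite{Da11} conjectured that $C$ is convex, that is,
\begin{equation}
C(d)\le\theta\,C(d_1)+(1-\theta)\,C(d_2)\;,\qquad d=\theta d_1+(1-\theta)d_2\;,
\label{e:dalai}
\end{equation}
for $0\le d_1<d_2\le1$ and $0<\theta<1$.
Rahmati and Duman~\cite{RaDu15} proved the case $d_2=1$, which says that $C(d)/(1-d)$ is non-increasing; see also~\cite{AgDu26}.
This is the relation used to carry upper bounds toward larger values of~$d$.
The case $d_1=0$ would carry them toward smaller values, and Cheraghchi~\cite{Ch19} assumed convexity for this purpose.
Convexity was claimed in the preprint~\cite{Pre11}, but later work treats it as open, and we do not use that claim.

Our main result is a monotonicity law that holds for all~$d$ and works in the direction opposite to that of~\cite{RaDu15}.
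It implies the case $d_1=0$ of~(\ref{e:dalai}) for every $d\le0.6$ and every~$d_2>d$.
We also prove~(\ref{e:dalai}) for all $d_1$ and $d_2$ when the capacity is replaced by the rate of uniform inputs, or by the best rate of symmetric Markov inputs with non-negative correlation.
Finally, we prove Conjecture~2 of~\cite{FeDu10}.

All three proofs estimate the dependence between two deleted bits.
Related second-order entropy computations appear in~\cite{CaDaPo09} for Markov chains and in~\cite{HiJo17} for sums of Bernoulli variables, although we use no result of those papers.
Section~\ref{s:aux} collects the finite-length lemmas.
Sections~\ref{s:one}, \ref{s:two}, and~\ref{s:three} derive the three inequalities, Section~\ref{s:disc} examines their scope, and Section~\ref{s:concl} concludes.

\section{An Auxiliary Chain of Deletions\label{s:aux}}

Let $\Xm$ be a random binary word of length $L$ with an arbitrary distribution.
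Starting from $\Ym_0=\Xm$, obtain $\Ym_{D+1}$ by deleting a uniformly chosen bit of~$\Ym_D$.
The channel from $\Xm$ to $\Ym_D$ is the auxiliary channel of~\cite{FeDu10}.
In the notation of that paper,
\begin{equation}
\tilde f(L,D)=\max_{P(\Xm)}I(\Xm;\Ym_D)\;,\qquad
\tilde\alpha(L,D)=L-D-\tilde f(L,D)\;.
\end{equation}
We also define
\begin{equation}
G_D=H(\Ym_D|\Xm)\;,\qquad g_D=G_{D+1}-G_D\;,
\end{equation}
so that $G_0=0$.
Information is measured in bits unless otherwise stated.
A run is a maximal block of equal bits.
We often use the fact that two single deletions from a word give the same result if and only if they fall in the same run.

\textit{Lemma 1:} If $0\le D<L$, then
\begin{equation}
H(\Ym_D)\le H(\Ym_{D+1})+1\;.
\end{equation}
Indeed, the position $S$ deleted from $\Ym_D$ is independent of~$\Ym_D$, and the pair $(\Ym_D,S)$ is determined by $\Ym_{D+1}$, $S$, and the deleted bit.
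Thus $H(\Ym_D)+H(S)\le H(\Ym_{D+1})+H(S)+1$.\hfill$\square$

\textit{Lemma 2 (see also~\cite{Da11}):} For every $d\in[0,1]$,
\begin{equation}
\lim_{L\to\infty}\frac1L\,\tilde f(L,\lfloor dL\rfloor)=C(d)\;.
\end{equation}
There are at most $2L$ ways to undo one deletion, so
\[
0\le I(\Xm;\Ym_D)-I(\Xm;\Ym_{D+1})=I(\Xm;\Ym_D|\Ym_{D+1})\le\log_2(2L)\;.
\]
On the channel with independent deletions, the number of deletions is independent of $\Xm$ and known to the receiver.
Hence $I(\Xm;\Ym)$ is the binomial average of $I(\Xm;\Ym_D)$ over~$D$.
For every input distribution, it differs from $I(\Xm;\Ym_{\lfloor dL\rfloor})$ by at most $(\sqrt L+1)\log_2(2L)$, and the lemma follows.\hfill$\square$

The next lemma is the main step of the paper.

\textit{Lemma 3:} If $1\le D\le L-3$, then
\begin{equation}
\frac{g_D-\frac12}{L-D}\le\frac{g_{D-1}-\frac12}{L-D+1}\;.
\label{e:lemma3}
\end{equation}
In this proof only, we measure information in nats.
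With $R=L-D\ge3$, the claim becomes
\begin{equation}
R\,(g_{D-1}-g_D)\ge g_D-\tfrac12\ln2\;.
\label{e:goal}
\end{equation}

\emph{Step 1: undoing two deletions.}
Let $\Zm=\Ym_{D-1}$, which has length $R+1$.
Let $(A,B)$ be a uniformly chosen ordered pair of distinct positions of~$\Zm$, independent of $(\Xm,\Zm)$, and let $\Wm$ be the word left when both are deleted.
Jointly with~$\Xm$, the word $\Wm$ is distributed as~$\Ym_{D+1}$.

An \emph{insertion} is a pair $u=(s,c)$ formed by one of the $R$ slots of~$\Wm$, the two ends included, and by a bit.
We denote the resulting word by $\Wm+u$.
Let $U$ and $U'$ be the insertions that restore the bits at $A$ and at~$B$, respectively.
Given $(\Xm,\Wm)$, they have the same distribution, which we call~$\pi$.
The pair $(\Xm,\Wm+U)$ is distributed as $(\Xm,\Ym_D)$, and the slot of $U$ is uniform and independent of this pair.
Therefore, when $\Xm=x$ and $\Wm=w$,
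\begin{equation}
\pi(u)=\frac{P(\Ym_D=w+u\,|\,\Xm=x)}{R\,P(\Ym_{D+1}=w\,|\,\Xm=x)}\;,
\label{e:pi}
\end{equation}
and consequently
\begin{equation}
E\left[\ln\left(R\,\pi(U)\right)\right]=g_D\;.
\label{e:single}
\end{equation}

Let $O$ indicate whether $A<B$.
The slots of $U$ and $U'$ determine $O$ when they differ, while both orders are admissible when they coincide.
Since $(\Wm,U,U',O)$ and $(\Zm,A,B)$ determine each other,
\begin{equation}
H(U,U',O|\Xm,\Wm)=\ln\left(R(R+1)\right)-g_{D-1}-g_D\;.
\label{e:double}
\end{equation}

\emph{Step 2: a comparison measure.}
Fix $(\Xm,\Wm)$, and call two insertions equivalent if they produce the same word.
The class of $u$ has $\ell(u)$ members, where $\ell(u)$ is the length of the run of $\Wm+u$ that contains the inserted bit.
The members have distinct slots, and by~(\ref{e:pi}) they have the same probability.
We fix the non-decreasing sequence
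\begin{equation}
\gamma_1=0.4\;,\quad\gamma_2=0.65\;,\quad\gamma_3=0.76\;,\quad\gamma_k=0.8\quad(k\ge4)\;,
\end{equation}
and give each admissible triple $(u,u',o)$ the weight $\pi(u)\pi(u')\omega(u,u')$, where
\[
\omega(u,u')=
\begin{cases}
\dfrac{\ell-\gamma_\ell}{\ell+1} & \text{if $u,u'$ are equivalent and $\ell(u)=\ell$,}\\[2mm]
1/2 & \text{if $u,u'$ have the same slot and different bits,}\\
1 & \text{otherwise.}
\end{cases}
\]
A pair of inequivalent insertions has total weight $\pi(u)\pi(u')$.
A class of size $\ell$ gives $\ell(\ell-1)+2\ell=\ell(\ell+1)$ triples, of total weight $(\ell^2-\ell\gamma_\ell)\pi(u)^2$.
The sum of all weights is thus
\[
M=1-\sum_u\gamma_{\ell(u)}\,\pi(u)^2\;.
\]
We compare the conditional distribution of $(U,U',O)$ with the normalized weights.
Non-negativity of relative entropy, together with (\ref{e:single}) and $\ln M\le M-1$, gives
\[
H(U,U',O|\Xm,\Wm)\le2(\ln R-g_D)-E[\ln\omega(U,U')]-E[\gamma_{\ell(U)}\pi(U)]\;.
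\]
Substituting~(\ref{e:double}), we find
\begin{equation}
R\,(g_{D-1}-g_D)\ge R\ln\left(1+\frac1R\right)+R\,E[\ln\omega(U,U')]+E[\gamma_{\ell(U)}R\,\pi(U)]\;.
\label{e:three}
\end{equation}

\emph{Step 3: reduction to one run length.}
The first term on the right of~(\ref{e:three}) is at least $1-1/(2R)$.

For the second term, let $K$ be the length of the run of $\Zm$ that contains~$A$.
The insertions $U$ and $U'$ are equivalent exactly when $B$ lies in this run.
Given $(\Zm,A)$, this has probability $(K-1)/R$, and it implies $\ell(U)=K-1$.
The insertions have the same slot and different bits exactly when $A$ and $B$ are adjacent across a run boundary.
If $\Zm$ has $r$ runs, this has probability $2(r-1)/[R(R+1)]$, while $E[1/K\,|\,\Zm]=r/(R+1)$.
Hence
\begin{equation}
R\,E[\ln\omega(U,U')]=E\left[(K-1)\ln\frac{K-1-\gamma_{K-1}}{K}-\frac{2\ln2}{K}\right]+\frac{2\ln2}{R+1}\;,
\end{equation}
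where the first summand is read as zero for $K=1$.

For the third term, $z\ge1+\ln z$ and~(\ref{e:single}) give
\[
E[\gamma_{\ell(U)}R\,\pi(U)]\ge1+g_D+E[\ln\gamma_{\ell(U)}]\;.
\]
If $B$ is outside the run of~$A$, then $\ell(U)\ge K$.
It follows that
\[
E[\ln\gamma_{\ell(U)}]\ge E[\ln\gamma_K]-\frac1R\max_{k\ge2}\,(k-1)\ln\frac{\gamma_k}{\gamma_{k-1}}
\ge E[\ln\gamma_K]-\frac1{2R}\;,
\]
because the three non-zero values in the maximum are below $0.49$, $0.32$, and $0.16$.

Since $2\ln2/(R+1)\ge1/R$ for $R\ge3$, the three estimates add up to
\begin{equation}
R\,(g_{D-1}-g_D)\ge g_D+E[m(K)]\;,
\label{e:m}
\end{equation}
where
\[
m(k)=2+\ln\gamma_k+(k-1)\ln\frac{k-1-\gamma_{k-1}}{k}-\frac{2\ln2}{k}\;.
\]

\emph{Step 4: the bound on $m$.}
Table~\ref{tab:m} covers $k\le4$.
For $k\ge5$, the inequality $-\ln(1-z)\le z/\sqrt{1-z}$ yields
\[
-(k-1)\ln\left(1-\frac{1.8}{k}\right)\le\frac{1.8\,(k-1)}{\sqrt{k^2-1.8k}}\le1.8\;,
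\]
so that $m(k)\ge0.2+\ln0.8-0.4\ln2>-0.301$.
In all cases $m(k)>-0.34>-\frac12\ln2$, and (\ref{e:m}) implies~(\ref{e:goal}).\hfill$\square$

\begin{table}
\centering
\begin{tabular}{||c||l|c||}
\hline\hline
$k$ & $m(k)$ & Lower bound\\
\hline\hline
1 & $2+\ln0.4-2\ln2$ & $-0.303$\\ \hline
2 & $2+\ln0.65+\ln0.3-\ln2$ & $-0.328$\\ \hline
3 & $2+\ln0.76+2\ln0.45-\frac23\ln2$ & $-0.334$\\ \hline
4 & $2+\ln0.8+3\ln0.56-\frac12\ln2$ & $-0.310$\\
\hline\hline
\end{tabular}
\caption{The four short run lengths in the proof of Lemma 3.}
\label{tab:m}
\end{table}

In the next lemma the output is held fixed, and the input moves along the chain.

\textit{Lemma 4:} If $2\le D\le L$, then
\begin{equation}
I(\Ym_0;\Ym_D)-2I(\Ym_1;\Ym_D)+I(\Ym_2;\Ym_D)\ge0\;.
\label{e:lemma4}
\end{equation}
Let $A$ and $B$ now be the positions in $\Xm$ of the first two deleted bits.
The Markov property gives
\[
I(\Ym_1;\Ym_D)=I(\Xm,A;\Ym_D)\;,\qquad I(\Ym_2;\Ym_D)=I(\Xm,A,B;\Ym_D)\;.
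\]
The distribution of $(\Xm,\Ym_D,A,B)$ is unchanged when $A$ and $B$ are exchanged.
By the chain rule, the left-hand side of~(\ref{e:lemma4}) therefore equals
\[
I(B;\Ym_D|\Xm,A)-I(B;\Ym_D|\Xm)=I(A;B|\Xm,\Ym_D)-I(A;B|\Xm)\;.
\]
The last term is $I(A;B|\Xm)=-\log_2(1-1/L)$.
Given a value of $(\Xm,\Ym_D)$, the positions $A$ and $B$ have a common distribution~$\sigma$ and are always distinct.
Two independent draws from $\sigma$ are distinct with probability $1-\sum_i\sigma(i)^2\le1-1/L$.
Applying the data-processing inequality for relative entropy to this event, we get $I(A;B|\Xm,\Ym_D)\ge-\log_2(1-1/L)$, as required.\hfill$\square$

\textit{Lemma 5:} If $L\ge2$, then
\begin{equation}
H(\Ym_2|\Ym_1)\le H(\Ym_1|\Xm)\;,
\end{equation}
with strict inequality unless $\Xm$ consists of a single run with probability one.

Take $A$ and $B$ as in Lemma~4, and let $\rho(i)$ be the index of the run of $\Xm$ that contains position~$i$.
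The surviving bits of any run of $\Xm$ lie in one run of~$\Ym_1$, so $\Ym_2$ is a function of $(\Xm,A,\rho(B))$.
Since both $A$ and $B$ are uniform given~$\Xm$,
\[
H(\Ym_2|\Ym_1)=H(\Ym_2|\Xm,A)\le H(\rho(B)|\Xm,A)\le H(\rho(B)|\Xm)=H(\Ym_1|\Xm)\;.
\]
A run of length $k<L$ contains $B$ with probability $(k-1)/(L-1)$ if it contains~$A$, and with probability $k/(L-1)$ otherwise.
The second inequality is thus strict if $\Xm$ can have more than one run.\hfill$\square$

\section{The First Inequality\label{s:one}}

This section concerns the capacity itself, with no restriction on the input.

\textit{Theorem 1:} For every $L$, the ratio
\begin{equation}
\frac{\tilde\alpha(L,D)-D/2}{D\,(2L-D+1)}
\label{e:finite}
\end{equation}
is non-increasing in $D$ for $1\le D\le L-2$.
Moreover, the function
\begin{equation}
\Psi(d)=\frac{1-\frac32d-C(d)}{d\,(2-d)}
\label{e:Psi}
\end{equation}
is non-increasing on $(0,1]$.

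To prove the theorem, we write
\[
b_D=\tilde\alpha(L,D)-\frac D2\;,\qquad S_D=\sum_{j=0}^{D-1}(L-j)=\frac{D\,(2L-D+1)}2\;.
\]
Fix $1\le D\le L-3$, and let $\Xm$ achieve $\tilde f(L,D)$.
Since $H(\Ym_D)\le L-D$, we have $\tilde\alpha(L,D)\ge G_D$.
Repeated use of Lemma~3 then gives
\begin{equation}
b_D\ge\sum_{j=0}^{D-1}\left(g_j-\tfrac12\right)\ge\frac{g_D-\frac12}{L-D}\,S_D\;.
\label{e:past}
\end{equation}
The same input can be used with one more deletion.
By Lemma~1,
\[
\tilde f(L,D+1)\ge H(\Ym_{D+1})-G_{D+1}\ge\tilde f(L,D)-1-g_D\;,
\]
which is the same as $b_{D+1}\le b_D+g_D-\frac12$.
With~(\ref{e:past}), we obtain
\[
b_{D+1}\le b_D\left(1+\frac{L-D}{S_D}\right)=b_D\,\frac{S_{D+1}}{S_D}\;.
\]
This proves the first statement, whatever the sign of~$b_D$.
For $0<d<1$ and $D=\lfloor dL\rfloor$, Lemma~2 shows that $L$ times the ratio~(\ref{e:finite}) tends to~$\Psi(d)$.
Thus $\Psi$ is non-increasing on $(0,1)$.
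It is continuous at $d=1$ because $0\le C(d)\le1-d$.\hfill$\square$

\textit{Corollary 1:} If $0<d\le0.6$ and $d<d_2\le1$, then
\begin{equation}
C(d)<1-\frac d{d_2}+\frac d{d_2}\,C(d_2)\;.
\label{e:chord}
\end{equation}
For any $0<d<d_2\le1$, the left-hand side exceeds the right-hand side by at most $d\,(d_2-d)/2$.

Indeed, $[1-C(d)]/d=\frac32+(2-d)\Psi(d)$, and Theorem~1 gives $\Psi(d_2)\le\Psi(d)$.
Rearranging, we find
\begin{equation}
C(d)\le1-\frac d{d_2}+\frac d{d_2}\,C(d_2)-d\,(d_2-d)\,\Psi(d)\;.
\end{equation}
The second statement follows from $\Psi(d)\ge\Psi(1)=-1/2$.
For the first, we use the computer-assisted bound $C(0.6)\le0.093$ of~\cite{Pa26}, which gives $\Psi(d)\ge\Psi(0.6)>0$.\hfill$\square$

This is the only place where an external computation is needed.
The older bound $C(0.5)\le0.212$ of~\cite{FeDu10} gives~(\ref{e:chord}) for $d\le0.5$ in the same way.

\section{The Second Inequality\label{s:two}}

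We next consider inputs obtained by sampling a waveform at random times.
They extend the Poisson repetition inputs of Mitzenmacher and Drinea~\cite{MiDr06}.
Let $\xi$ be any jointly measurable random function from $[0,\infty)$ to $[0,1]$.
Given $d<1$, let $t_1<t_2<\dots$ be an independent Poisson process of rate $\lambda=1/(1-d)$.
Conditionally on $\xi$ and on these times, the input bits are independent, and the $n$-th equals one with probability~$\xi(t_n)$.
Sending the first $N$ bits over the channel with deletion probability~$d$, we define
\begin{equation}
r_\xi(d)=\limsup_{N\to\infty}\frac1N I(\Xm;\Ym)\;,\qquad r_\xi(1)=0\;.
\end{equation}

\textit{Theorem 2:} For every $\xi$, the function $r_\xi$ is convex on $[0,1]$.

Fix $T>0$, and let $\Xm'$ and $\Ym'$ be the input and the output formed from the samples in $[0,T]$.
The numbers $R$ and $D$ of received and deleted samples are independent Poisson variables with means $T$ and $(\lambda-1)T$.
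Given $R=r$ and $D=k$, the sampling times are $r+k$ independent uniform points arranged in order, and the deleted subset is uniform.
Hence
\[
\phi_r(k)=I(\Xm';\Ym'|R=r,D=k)
\]
does not depend on~$\lambda$, and it lies between $0$ and~$r$.
Removing a uniformly chosen point leaves $r+k-1$ independent uniform points.
Lemma~4 therefore shows that $\phi_r(k)$ is convex in~$k$.
The function $J_T(\lambda)=E[\phi_R(D)]$ is then convex for $\lambda\ge1$, since
\[
J_T''(\lambda)=T^2\,E\left[\phi_R(D+2)-2\phi_R(D+1)+\phi_R(D)\right]\ge0\;.
\]

Now set $N=\lceil\lambda T\rceil$.
One of $\Xm$ and $\Xm'$ is a prefix of the other, and the same holds for $\Ym$ and~$\Ym'$.
In both cases the lengths differ by at most $|R+D-N|$, whose mean is at most $\sqrt N+1$.
Each word can thus be described from its counterpart with $O(\sqrt N)$ bits on average, so $I(\Xm;\Ym)=I(\Xm';\Ym')+O(\sqrt N)$.
Conditioning on $(R,D)$ changes the mutual information by at most $H(R,D)=O(\log N)$.
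We conclude that
\[
r_\xi(d)=\limsup_{T\to\infty}\frac{1-d}{T}\,J_T\left(\frac1{1-d}\right)\;.
\]
The map $p\mapsto pJ_T(1/p)$ is convex because $J_T$ is, and an upper limit of convex functions is convex.
Finally, $0\le r_\xi(d)\le1-d$ gives continuity at $d=1$.\hfill$\square$

\textit{Corollary 2:} The following functions of $d$ are convex on $[0,1]$:
\begin{itemize}
\item the information rate of independent and uniformly distributed input bits;
\item the supremum of the information rates of the stationary symmetric Markov inputs whose probability of changing symbol lies in $(0,1/2]$.
\end{itemize}

The first function is $r_\xi$ for $\xi\equiv1/2$.
For the second, let $\xi$ be the stationary process on $\{0,1\}$ that changes value at rate~$\nu$.
Its samples form a symmetric Markov chain that changes symbol with probability $\nu/(\lambda+2\nu)$.
For each $d$, this probability covers $(0,1/2)$ as $\nu$ covers $(0,\infty)$.
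Including the uniform input, the second function is a supremum of convex functions.\hfill$\square$

\section{The Third Inequality\label{s:three}}

Fertonani and Duman conjectured that $\tilde\alpha(L,1)$ never decreases with~$L$ \cite[Conjecture~2]{FeDu10}.
They proved that it does not decrease when $L$ is replaced by one of its multiples.

\textit{Theorem 3:} We have $\tilde\alpha(1,1)=\tilde\alpha(2,1)=0$, and
\begin{equation}
\tilde\alpha(L+1,1)>\tilde\alpha(L,1)\qquad\text{for all }L\ge2\;.
\end{equation}

The first two values follow from $\tilde f(1,1)=0$ and $\tilde f(2,1)=1$.
Let $L\ge2$.
A uniform word of length $L+1$ has a non-constant number of runs with mean $(L+2)/2$, and its output after one deletion is uniform.
By the strict form of Jensen's inequality,
\[
\tilde f(L+1,1)>L-\log_2\frac{L+2}2\ge1\;.
\]
An input $\Xm$ that achieves $\tilde f(L+1,1)$ is therefore not supported on the two constant words.
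We use its output $\Ym_1$ as an input of length~$L$.
Lemmas~1 and~5 give
\[
\tilde\alpha(L,1)\le L-1-H(\Ym_2)+H(\Ym_2|\Ym_1)<L-H(\Ym_1)+H(\Ym_1|\Xm)=\tilde\alpha(L+1,1)\;,
\]
which completes the proof.\hfill$\square$

\section{Discussion of the Three Inequalities\label{s:disc}}

By Theorem~1, an upper bound $C(d_2)\le u$ at one point extends to every $d\le d_2$ as
\[
C(d)\le1-\tfrac32d-\frac{d\,(2-d)}{d_2\,(2-d_2)}\left(1-\tfrac32d_2-u\right)\;,
\]
while~\cite{RaDu15} extends it to every $d\ge d_2$.
Corollary~1 with $d_2=1/2$ is the consequence of convexity that is needed for the conditional bound of~\cite{Ch19} on $d<1/2$.
These are exact relations, and we do not claim that they improve the numerical values in~\cite{Pa26}.

The third upper bound of~\cite{FeDu10}, with block length~$L$, equals $1-[1+\tilde\alpha(L,1)]d+O(d^2)$ as $d\to0$.
Theorem~3 thus shows that, for each $L\ge2$, this bound improves strictly from $L$ to $L+1$ when $d>0$ is small enough.
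Monotonicity in the block length for all~$d$, which is part of Conjecture~1 of~\cite{FeDu10}, is not proved here.

Our results fall short of Dalai's conjecture in two ways.
First, for $d_1=0$ and $d>0.6$ we obtain~(\ref{e:dalai}) only with the additive term of Corollary~1.
This term would disappear if Lemma~3 held with $0$ in place of~$1/2$.
Second, chords with $0<d_1<d_2<1$ are covered only for the inputs of Section~\ref{s:two}.
There the input used at $d$ is a random subsequence of the input used at any larger deletion probability, and we know of no reason for a capacity-achieving input to have this form.

\section{Conclusions\label{s:concl}}

We have proved a monotonicity law for the capacity of the binary deletion channel that holds at every deletion probability.
It establishes Dalai's inequality for the chords from the noiseless channel at every point $d\le0.6$.
The same comparison of one and two deletions gives full convexity for uniform inputs and for optimized symmetric Markov inputs with non-negative correlation, and settles the single-deletion conjecture of Fertonani and Duman.

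\end{document}
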